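\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title{Smooth Relativistic Solenoids and Their Maximum Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth solenoids that solve the Einstein--Vlasov--Maxwell equations. An electrically neutral wall of finite thickness separates an exact Bonnor--Melvin bore from an exact Levi-Civita exterior with parameter $m$. We further show that a solenoid with flux $\Phi$ and outer circumference $\mathcal C$ exists if and only if $0<m<2$ and $\tanh(\Phi^2/\mathcal C^2)<m^2/(2-m)^2$. The necessity of this bound follows from energy conditions alone. We also find the exact range of $m$ and $\Phi/\mathcal C$ for each bore that ends before the widest circle of the Bonnor--Melvin universe.
\end{abstract}

\section{Introduction}
The magnetic field of a classical solenoid pushes the winding outward. If the winding carries no hoop tension, only gravity can hold it together, and the virial theorem \cite{CF} limits the flux that a given mass can confine. \v{Z}ofka and Langer \cite{ZL} obtained a relativistic solenoid by joining the Bonnor--Melvin universe \cite{Melvin} to the Levi-Civita spacetime across one infinitely thin shell. They interpreted the shell as streams of charged particles and found that the Levi-Civita parameter can take any value $0<m<2$, whereas particle shells with a flat interior stop at $m=1$ \cite{BZ}. The curvature of their solution is distributional, and the specific charge of the particles has to be tuned to the geometry.

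Smooth static cylinders without electromagnetic fields are known for perfect fluids \cite{BLSZ} and for collisionless matter \cite{Fj}. Smooth charged collisionless bodies have been constructed in spherical and axial symmetry \cite{Th}, and cylindrical plasma equilibria without gravity are studied in \cite{HZ}. Spherical thin shells arise as limits of smooth solutions in \cite{An1,GR,Th}. We know of no earlier smooth collisionless solenoid in general relativity, and of no sharp bound on the flux for a wall of arbitrary thickness.

Here we obtain both. We use Gaussian units and set the gravitational constant and the speed of light to one. Let $\tau>0$ be the flux through the bore divided by the circumference of the bore. Let $\eta=\Phi/\mathcal C$ be the total flux divided by the outer circumference of the wall, and put $\mu=m/(2-m)$. We prove two statements.

\medskip\noindent
(i) \emph{Every solenoid obeying the energy conditions (\ref{EC}) below has $0<m<2$. If $m=1$, then $\tau<1$. If $m<1$, then}
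\begin{equation}\label{range}
\tau<\mu,\qquad -\sqrt\Delta<\eta<\sqrt{\Delta+\tau^2},\qquad
\Delta\equiv\artanh\mu^2-\artanh\tau^2 .
\end{equation}

\noindent
(ii) \emph{Conversely, let $0<\tau<1$, $0<m<2$ and $\eta\in\mathbb R$, and assume (\ref{range}) if $m<1$. There is an $\varepsilon_0$ with the following property. For every $\varepsilon\ge\varepsilon_0$ and every positive field strength on the axis, there is a $C^\infty$ solenoid with exactly these $\tau,m,\eta$ whose wall is a neutral collisionless gas of particles with specific charges $\pm\varepsilon$.}
\medskip

Since $\artanh\tau^2>\tau^2$ and $\tau$ may be taken as small as we please, the pairs $(m,\eta)$ that occur are precisely those with
\begin{equation}\label{main}
0<m<2,\qquad \tanh\frac{\Phi^2}{\mathcal C^2}<\Big(\frac{m}{2-m}\Big)^2 .
\end{equation}
For weak fields, (\ref{main}) becomes the classical virial bound. For strong fields, a thick wall can confine much more flux than a single shell: as $m\to1$, the bound on $\eta$ diverges, while that for a single shell tends to $1$.

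\section{Construction of the Solenoid}\label{sec:con}
We use the harmonic radial coordinate $x$ (see, e.g., \cite{BSW}). The metric and the 4-potential are
\begin{equation}\label{metric}
ds^2=-e^{2a}dt^2+W^2dx^2+e^{2b}dz^2+e^{2c}d\varphi^2,\qquad A=\psi\,d\varphi,
\end{equation}
where $W=e^{a+b+c}$ and all functions depend on $x$ only. The axis lies at $x=-\infty$, and $\psi$ vanishes there. With a prime denoting $d/dx$, we define
\begin{equation}\label{vars}
N=\tfrac12(a'+b')+c',\quad X=c',\quad Y=e^{-c}\psi',\quad Z=\tfrac12(a'-b'),\quad y=e^{-c}\psi .
\end{equation}
Static observers measure the axial magnetic field $H=Y/W$. The function $y$ is the flux through a ring divided by its circumference.

Let $\rho,p_r,p_z,p_\varphi$ be the energy density and principal pressures of the matter, without the electromagnetic part, and let $J$ be its azimuthal current, all in the static orthonormal frame. A hat denotes multiplication by $8\pi W^2$. The Einstein--Maxwell equations are
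\begin{align*}
a''&=\tfrac12(\hat\rho+\hat p_r+\hat p_z+\hat p_\varphi)+Y^2, &
b''&=\tfrac12(-\hat\rho+\hat p_r-\hat p_z+\hat p_\varphi)+Y^2,\\
c''&=\tfrac12(-\hat\rho+\hat p_r+\hat p_z-\hat p_\varphi)-Y^2, &
(e^{-2c}\psi')'&=-\tfrac12e^{-c}\hat J,
\end{align*}
together with $a'b'+b'c'+c'a'=\hat p_r+Y^2$. Putting $\Gamma=\frac12(\hat\rho+\hat p_\varphi-\hat p_r-\hat p_z)$, we rewrite them as
\begin{equation}\label{eqs}
\begin{gathered}
N'=\tfrac12(\hat p_r+\hat p_\varphi)-\Gamma,\qquad X'=-\Gamma-Y^2,\qquad Z'=\tfrac12(\hat\rho+\hat p_z),\\
Y'=XY-\tfrac12\hat J,\qquad y'=Y-Xy,
\end{gathered}
\end{equation}
and, for the vector $V=(N,X,Y,Z)$,
\begin{equation}\label{con}
\langle V,V\rangle\equiv-N^2+X^2+Y^2+Z^2=-\hat p_r .
\end{equation}
Where there is no matter, $V$ is null and the quantities
\begin{equation}\label{gap}
N,\qquad Z,\qquad k^2\equiv X^2+Y^2,\qquad yY+X
\end{equation}
are constant. In particular, the matter-free solutions exist for all $x$.

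By a \emph{solenoid} we mean a smooth solution with the following properties. The matter and current are confined to a compact interval, and the smallest such interval $[x_0,x_1]$ is called the wall. The bore $x\le x_0$ is a part of the Bonnor--Melvin universe containing its axis. The magnetic field vanishes for $x\ge x_1$. Finally,
\begin{equation}\label{EC}
\rho+p_z\ge0,\qquad p_r+p_\varphi\ge0,\qquad \rho+p_\varphi\ge p_r+p_z,
\end{equation}
with $\rho+p_z$ not identically zero. These conditions hold for any gas of particles, since then $p_i\ge0$ and $\rho\ge p_r+p_z+p_\varphi$. They also hold for perfect fluids with $0\le p\le\rho$.

In the bore we have $r=e^x$, $e^a=e^b=1+K^2r^2$, $e^c=re^{-a}$ and $\psi=Kr^2e^{-a}$, where $2K>0$ is the field on the axis. Thus $y=Kr$, and at $x_0$
\begin{equation}\label{bore}
y=\tau,\quad N=1,\quad Z=0,\quad X=X_0\equiv\frac{1-\tau^2}{1+\tau^2},\quad Y=Y_0\equiv\frac{2\tau}{1+\tau^2}.
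\end{equation}
These values do not depend on $K$. The widest circle of the Bonnor--Melvin universe corresponds to $\tau=1$.

Outside the wall, $V$ is constant and $N^2=X^2+Z^2$. By (\ref{eqs}), (\ref{EC}) and (\ref{bore}), both $Z$ and $N-X$ are positive there, so $N>|X|$. Define $\mu=(N-X)/Z>0$ and $m=2\mu/(1+\mu)$. Then
\begin{equation}\label{ext}
\frac XN=X_*\equiv\frac{1-\mu^2}{1+\mu^2},\qquad a':b':c'=m:m(m-1):(1-m).
\end{equation}
Taking $R$ proportional to $e^{a'x/m}$ and rescaling $t$ and $z$, we obtain the Levi-Civita metric
\[
ds^2=-R^{2m}dt^2+R^{2m(m-1)}(dR^2+dz^2)+R^{2(1-m)}d\varphi^2/C^2 ,
\]
which extends to $R=\infty$. Therefore every solenoid has $0<m<2$.

\paragraph{A wall of particles.}
Consider two species of unit mass and charges $\pm\varepsilon$. Let $w=(w_r,w_z,w_\varphi)$ be the momentum in the static frame and $w_0=\sqrt{1+|w|^2}$. The distribution functions $f_\pm\ge0$ give the sources
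\[
T_{\alpha\beta}=\int(f_++f_-)w_\alpha w_\beta\frac{d^3w}{w_0},\qquad
J_\alpha=\varepsilon\int(f_+-f_-)w_\alpha\frac{d^3w}{w_0},
\]
with the time components signed so that they are the usual densities. The Vlasov equations require $f_\pm$ to be constant along the particle trajectories. The quantities
\[
E=e^aw_0,\qquad P=e^bw_z,\qquad L=\varepsilon\psi\pm e^cw_\varphi
\]
are conserved for the respective species. We may thus take $f_\pm=F(E,P,L)$, where $F\ge0$ is smooth, compactly supported in $E>0$, and even in $P$. The symmetry of this ansatz removes the charge density, the radial and axial currents, and all off-diagonal components of $T_{\alpha\beta}$.

Changing the integration variables to $E,P,L$, we find that $\hat p_r$ is the smooth function
\begin{equation}\label{Pi}
\Pi(a,b,c,\psi)=32\pi W\int F\,U_+^{1/2}\,dE\,dP\,dL,
\end{equation}
where $U_+=\max(U,0)$ and
\[
U=w_r^2=e^{-2a}E^2-1-e^{-2b}P^2-e^{-2c}(L-\varepsilon\psi)^2 .
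\]
The quantities $\hat\rho,\hat p_z,\hat p_\varphi,\hat J$ are given by the same integral over $U>0$, with $U^{1/2}$ replaced by $U^{-1/2}$ times $w_0^2,w_z^2,w_\varphi^2,\varepsilon w_\varphi$, respectively. Here $w_\varphi$ refers to the positive species. Differentiation gives
\begin{equation}\label{dPi}
\Pi_a=\hat p_r-\hat\rho,\qquad \Pi_b=\hat p_r+\hat p_z,\qquad \Pi_c=\hat p_r+\hat p_\varphi,\qquad \Pi_\psi=e^{-c}\hat J .
\end{equation}
The radial pressure therefore acts as a potential, as it does for plane plasma sheets \cite{Ch}. Equations (\ref{vars}), (\ref{eqs}) and (\ref{dPi}) form a closed system of ordinary differential equations. They imply
\[
-\langle V,V\rangle'=\Pi_aa'+\Pi_bb'+\Pi_cc'+\Pi_\psi\psi'=\Pi' ,
\]
so (\ref{con}) holds everywhere if it holds at one point.

\paragraph{One layer.}
We make $\Pi$ steep, so that it reflects $V$. This device is familiar from cosmological billiards \cite{DHN} and from smooth approximations of ordinary billiards \cite{RRT}.

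Suppose that a matter-free solution has reached $x=\bar x$, and mark its values there by a bar. Choose $v_z,v_\varphi$ with $v_z^2+v_\varphi^2<1$, let $\gamma=(1-v_z^2-v_\varphi^2)^{-1/2}$, and set
\begin{equation}\label{n}
n=\Big(-\frac{1-v_z^2}2,\;-\frac{1-v_z^2+v_\varphi^2}2,\;-s,\;\frac{1+v_z^2}2\Big),\qquad s=\frac{\varepsilon v_\varphi}{2\gamma}.
\end{equation}
Then $\langle n,n\rangle=v_z^2+\frac14(1-v_z^2+v_\varphi^2)^2+s^2>0$. We let the data $(\bar V,\bar y,v_z,v_\varphi,\varepsilon)$ range over a compact set on which
\begin{equation}\label{in}
\langle\bar V,\bar V\rangle=0,\qquad\langle\bar V,n\rangle<0 .
\end{equation}

On the half-space $E>0$ we introduce the coordinates
\[
\omega_z=e^{-\bar b}P,\qquad \omega_\varphi=e^{-\bar c}(L-\varepsilon\bar\psi),\qquad \nu=1+\omega_z^2+\omega_\varphi^2-e^{-2\bar a}E^2 .
\]
Let $\chi$ be smooth, positive on $(0,1)$, zero elsewhere, and of unit integral. For $0<\delta<1$ we define $F$ by the equality of measures
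\begin{multline}\label{F}
32\pi\bar WF\,dE\,dP\,dL\\
=\frac{1}{2\delta^{7/2}}\,\chi\Big(\frac\nu\delta\Big)\chi\Big(\frac{\omega_\varphi-\gamma v_\varphi}\delta\Big)\sum_\pm\chi\Big(\frac{\pm\omega_z-\gamma v_z}\delta\Big)\,d\nu\,d\omega_z\,d\omega_\varphi .
\end{multline}
This $F$ has all the properties required above. We rescale by putting
\[
x=\bar x+\delta\xi,\qquad \delta\zeta=\big(a-\bar a,\;b-\bar b,\;c-\bar c,\;e^{-\bar c}(\psi-\bar\psi)\big),
\]
and we write $\pm\omega_z=\gamma v_z+\delta u_1$ and $\omega_\varphi=\gamma v_\varphi+\delta u_2$, with $u\in[0,1]^2$. Then $e^{2\delta\zeta_1}U=\delta\Lambda-\nu$, where
\[
\delta\Lambda=1+\omega_z^2+\omega_\varphi^2-e^{2\delta\zeta_1}\big[1+e^{-2\delta\zeta_2}\omega_z^2+e^{-2\delta\zeta_3}(\omega_\varphi-\varepsilon\delta\zeta_4)^2\big].
\]
The function $\Lambda$ vanishes at $\zeta=0$. It extends smoothly to $\delta=0$, where
\[
\Lambda=2\gamma^2\lambda,\qquad \lambda\equiv-\zeta_1+v_z^2\zeta_2+v_\varphi^2\zeta_3+2s\zeta_4 .
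\]
Substituting (\ref{F}) into (\ref{Pi}), we obtain
\[
\Pi=e^{\delta(\zeta_2+\zeta_3)}\int Q(\Lambda)\chi(u_1)\chi(u_2)\,d^2u,\qquad
Q(\Lambda)=\int(\Lambda-u_0)_+^{1/2}\chi(u_0)\,du_0 .
\]
The convolution $Q$ is smooth and vanishes for $\Lambda\le0$. It has a positive derivative for $\Lambda>0$ and tends to infinity with $\Lambda$. With a dot for $d/d\xi$ and $\Pi_i=\partial\Pi/\partial\zeta_i$, the field equations become
\begin{equation}\label{resc}
\begin{aligned}
\dot\zeta&=\big(N-X+Z,\;N-X-Z,\;X,\;e^{\delta\zeta_3}Y\big),\\
\dot V&=\tfrac12\big(\Pi_1+\Pi_2,\;\Pi_1+\Pi_2-\Pi_3,\;-e^{\delta\zeta_3}\Pi_4,\;\Pi_2-\Pi_1\big)+\delta\,(0,-Y^2,XY,0),
\end{aligned}
\end{equation}
with $\zeta(0)=0$ and $V(0)=\bar V$. The right-hand sides are smooth in all variables, including at $\delta=0$. The constraint (\ref{con}) holds initially because $\Pi=0$ at $\zeta=0$.

For $\delta=0$ we have $\Pi=g(\lambda)\equiv Q(2\gamma^2\lambda)$, and (\ref{resc}) gives
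\[
\dot V=\frac{dg}{d\lambda}\,n,\qquad \dot\lambda=-2\langle V,n\rangle,\qquad \ddot\lambda=-2\langle n,n\rangle\frac{dg}{d\lambda}.
\]
This is one-dimensional motion in the potential $2\langle n,n\rangle g$. By (\ref{in}), $\lambda$ leaves zero with positive speed. It turns around and returns to zero with the opposite speed at a finite $\xi_0$, and it is linear and negative outside $[0,\xi_0]$. Since $V$ moves along $n$ and $\langle V,n\rangle$ is reversed, for $\xi\ge\xi_0$ we have
\begin{equation}\label{refl}
V=\bar V-2\frac{\langle\bar V,n\rangle}{\langle n,n\rangle}\,n .
\end{equation}

For small $\delta>0$, the solution of (\ref{resc}) exists on $[-1,\xi_0+1]$ and depends smoothly on $\delta$ and the data. Along it, $\Lambda$ is $C^1$-close to the function $2\gamma^2\lambda(\xi)$ just found, uniformly in $u$. Hence $\Lambda$ has exactly two zeros, at $0$ and at some $\xi(u)$ near $\xi_0$. Both are simple, and $\Lambda$ is positive only between them. Particles are present only where $\delta\Lambda\ge\nu>0$. The support of the matter is thus exactly $[0,\xi_\delta]$, where $\xi_\delta=\max_u\xi(u)$ is continuous in the data and tends to $\xi_0$.

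The functions $f_\pm$ vanish on an open interval on each side of this support. We can therefore use the ansatz (\ref{F}) only in this neighbourhood of the layer and continue with the matter-free solution. The result is $C^\infty$ and solves all the Einstein--Vlasov--Maxwell equations. Also, $y=e^{-\delta\zeta_3}(\bar y+\delta\zeta_4)$.

We have thus obtained \emph{a smooth layer that begins exactly at $\bar x$. The values of $V$ and $y$ at its outer edge depend continuously on the data. As $\delta\to0$, they converge uniformly to (\ref{refl}) and $\bar y$.} Our walls will consist of finitely many such layers separated by matter-free gaps.

\section{The Admissible Range}\label{sec:range}
We first complete the proof of (i), using only (\ref{eqs}) and (\ref{EC}). The function $X$ does not increase, and it strictly decreases near $x_0$. If $m=1$, then $X(x_1)=0$, so $X_0>0$ and $\tau<1$.

If $m<1$, then $X(x_1)>0$, and $N>X>0$ throughout the wall. The function $h=\frac12\ln(N/X)$ equals $\artanh\tau^2$ at $x_0$ and $\artanh\mu^2$ at $x_1$. Its derivative is
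\[
h'=\frac{\hat p_r+\hat p_\varphi}{4N}+\frac{(N-X)\,\Gamma}{2NX}+\frac{Y^2}{2X}\ge\frac{Y^2}{2X}.
\]
Since $Y_0\ne0$, we have $h(x)>h(x_0)$ for $x>x_0$, and so $\tau<\mu$. Subtracting $(y^2)'=2yY-2Xy^2$ completes a square:
\begin{equation}\label{mono}
(h-y^2)'\ge\frac{(Y-2Xy)^2}{2X}.
\end{equation}
At $x_0$ we have $Y-2Xy=2\tau^3/(1+\tau^2)>0$. Integration over the wall therefore gives $\eta^2<\Delta+\tau^2$. If $\eta<0$, then $y$ vanishes at some $x_2\in(x_0,x_1)$, and integration from $x_2$ gives $\eta^2\le h(x_1)-h(x_2)<\Delta$. This proves (i).

We now turn to (ii). Its assumptions give $0<X_0<1$ and $-1<X_*<X_0$. We first reach the prescribed values with idealized reflections and then replace these by smooth layers.

\paragraph{Ideal reflections.}
For a fixed real $s$ and large $\varepsilon$, choose
\begin{equation}\label{vel}
\gamma=\sqrt\varepsilon,\qquad v_\varphi=\frac{2s}{\sqrt\varepsilon},\qquad v_z=\Big(1-\frac{1+4s^2}{\varepsilon}\Big)^{1/2}.
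\end{equation}
This is consistent with (\ref{n}). It gives $n=n_s+O(1/\varepsilon)$ uniformly for bounded $s$, where $n_s=(0,0,-s,1)$. We call the map (\ref{refl}) with $n=n_s$ an ideal reflection.

Let $V_-$ and $V_+$ be null vectors with the same $N$ and $X$ and with $Z_+>Z_-$. For
\begin{equation}\label{s}
s=\frac{Y_--Y_+}{Z_+-Z_-}
\end{equation}
we have $V_+=V_-+(Z_+-Z_-)n_s$. As both vectors are null,
\[
2\langle V_-,n_s\rangle=-(Z_+-Z_-)\langle n_s,n_s\rangle<0 .
\]
Thus $V_+$ is an ideal reflection of $V_-$, and (\ref{in}) holds.

A \emph{chain} consists of signs $\sigma_1,\dots,\sigma_q$ and of numbers $X_i,k_i$ satisfying
\begin{equation}\label{chain}
X_0>X_1>\dots>X_q,\qquad 1>k_1>\dots>k_q,\qquad k_i>\max(|X_{i-1}|,|X_i|).
\end{equation}
It describes the following evolution from (\ref{bore}), during which $N=1$. The $i$th step starts at $X=X_{i-1}$ with the ideal reflection that sets
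\[
Y=\sigma_i\sqrt{k_i^2-X^2},\qquad Z=\sqrt{1-k_i^2},
\]
and leaves $y$ unchanged. The step continues with a gap, in which $X'=X^2-k_i^2<0$, until $X=X_i$. The coordinate length of the gap is finite. Both this length and the parameter (\ref{s}) are continuous functions of the numbers (\ref{chain}). Along the chain,
\begin{equation}\label{dy}
\frac{dy}{dX}=\frac{Xy-Y}{Y^2},\qquad y(X_0)=\tau .
\end{equation}
We call $y(X_q)$ the \emph{value} of the chain.

\paragraph{Values of chains.}
We need two chains ending at $X_q=X_*$. One must have only positive signs and a value above $\eta$. The other must have only negative signs and a value below $\eta$. In the following, $\sigma$ is the common sign of all steps.

Inequality (\ref{mono}) suggests keeping $Y$ close to $2Xy$. For $0<\ell_0\le\tau$ and $0<X\le X_0$, put
\begin{equation}\label{profile}
\ell=\Big(\ell_0^2+\frac12\ln\frac{X_0}X\Big)^{1/2},\qquad Y=2\sigma X\ell,\qquad k(X)=X\sqrt{1+4\ell^2}.
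\end{equation}
Then $dk^2/dX=8X\ell^2>0$ and $k(X)>X$. Moreover, $k(X_0)<1$ because $2X_0\tau<Y_0$. For this $Y$, equation (\ref{dy}) reads $d(\ell y)/d\ell=2\sigma\ell$, so
\begin{equation}\label{ysol}
y=\sigma\ell+(\tau-\sigma\ell_0)\,\ell_0/\ell .
\end{equation}
Fix $\tilde X\in(0,X_0)$. Any partition of $[\tilde X,X_0]$, with $k_i=k(X_{i-1})$, is a chain. As the mesh tends to zero, the coefficients of the linear equation (\ref{dy}) converge uniformly to those given by (\ref{profile}). The values of these chains therefore converge to (\ref{ysol}) at $\tilde X$. There are now three cases.

If $m<1$, we take $\tilde X=X_*$, for which $\frac12\ln(X_0/X_*)=\Delta$. The choice $\sigma=1$, $\ell_0=\tau$ gives values approaching $\sqrt{\Delta+\tau^2}$. The choice $\sigma=-1$, $\ell_0\to0$ gives values approaching $-\sqrt\Delta$. By (\ref{range}), both required chains exist.

If $m=1$, we append one step from $\tilde X$ to $X_*=0$ with $k=k(\tilde X)$. By (\ref{gap}), the values approach
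\[
\sigma\,\frac{2\sigma\ell y+1}{\sqrt{1+4\ell^2}},
\]
with $\ell$ and $y$ taken from (\ref{profile}) and (\ref{ysol}) at $\tilde X$. This tends to $\sigma\infty$ as $\tilde X\to0$.

If $m>1$, then $X_*<0$, and at most two steps suffice. When $|X_*|<X_0$, we fix any first step ending at $X_1=|X_*|$. By (\ref{gap}), the second step gives the value
\[
y(X_1)+\frac{2\sigma|X_*|}{\sqrt{k_2^2-X_*^2}},
\]
which tends to $\sigma\infty$ as $k_2\downarrow|X_*|$. When $|X_*|\ge X_0$, a single step gives
\[
\frac{\tau\sqrt{k_1^2-X_0^2}+\sigma(X_0+|X_*|)}{\sqrt{k_1^2-X_*^2}}.
\]
This also tends to $\sigma\infty$ as $k_1\downarrow|X_*|$, because $\tau<1$.

Let the two chains have $q_+$ and $q_-$ steps. We shorten the last step of the positive chain slightly and append $q_-$ short negative steps, with fixed decreasing $k_i$ between its last $k$ and $|X_*|$. Similarly, we shorten the first step of the negative chain and prepend $q_+$ short positive steps, with fixed decreasing $k_i$ between $1$ and its first $k$. On the new steps, $|Y|$ is bounded away from zero. By (\ref{dy}), the two values stay on opposite sides of $\eta$ if these steps are short enough.

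The two chains now have the same sequence of signs. The set (\ref{chain}) is open and convex, so they are joined by a straight segment of chains. We parametrize it by $\theta\in[0,1]$.

\paragraph{Closing the wall.}
We let $X_q$ vary in $[X_*-\iota,X_*+\iota]$. We also add a last ideal reflection, which sets $Y=\beta\in[-\iota,\iota]$ and $Z=(1-X_q^2-\beta^2)^{1/2}$. For small $\iota>0$, this is possible for all $\theta$, and the values at $\theta=0$ and $\theta=1$ remain on opposite sides of $\eta$. On the box of parameters $(\theta,X_q,\beta)$, consider the three final quantities
\begin{equation}\label{mir}
y-\eta,\qquad X/N-X_*,\qquad Y .
\end{equation}
The last two equal $X_q-X_*$ and $\beta$. Hence each of the three has strictly opposite signs on the corresponding pair of opposite faces of the box.

At every point of the box we now keep the parameters $s$ and the gap lengths, but replace each ideal reflection by a smooth layer with the velocities (\ref{vel}). The first layer begins at $x_0$. We evaluate (\ref{mir}) at the outer edge of the last layer.

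There are finitely many steps and the box is compact. We can therefore choose $\varepsilon_0$ so that, for all $\varepsilon\ge\varepsilon_0$, replacing $n_s$ by $n$ in (\ref{refl}) preserves (\ref{in}) at each step, the positivity of $N$, and the signs on the faces. For any such $\varepsilon$, the uniform convergence proved in Section \ref{sec:con}, applied to one layer after another, shows that the same is true for the smooth layers once $\delta$ is small. The quantities (\ref{mir}) remain continuous on the box.

The Poincar\'e--Miranda theorem \cite{Mi} states that a continuous map from a box in $\mathbb R^3$ to $\mathbb R^3$ has a zero if, for each $i$, its $i$th component has opposite signs on the two faces normal to the $i$th axis. At such a zero, $Y=0$ at the outer edge, and by (\ref{eqs}) the magnetic field vanishes throughout the exterior. The parameters $m$ and $\eta$ have exactly the prescribed values, and the bore has not been changed. None of the choices depends on $K$. This proves (ii).

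\section{Interpretation}
The shells of \cite{ZL} correspond to a single reflection. For four streams with velocities $(\pm v_z,\pm v_\varphi)$, the Israel--Kucha\v{r} junction conditions \cite{IK} are equations (\ref{eqs}) integrated across the shell. They say that $V$ jumps by $n\int\hat\rho\,dx$. Since $V$ is null on both sides, this is (\ref{refl}), and (\ref{in}) holds.

Write $\langle n,n\rangle=d+s^2$ and $\langle\bar V,n\rangle=j-sY_0$, where $d>0$ and $j$ do not depend on $\varepsilon$. The field behind the shell is
\[
Y=\frac{Y_0(d-s^2)+2js}{d+s^2}.
\]
The roots of the numerator have opposite signs and are therefore simple. Thus $Y$ changes sign as $\varepsilon$ passes the value belonging to the shell. By the intermediate value theorem, a smooth layer with small $\delta$ cancels the outer field exactly for a nearby $\varepsilon$. Every shell of massive particles in \cite{ZL} is consequently a limit of smooth solenoids with the same bore.

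The parameter $\alpha$ of \cite{ZL} equals $1/(1+\tau^2)$. The range found there for a single shell is, in our notation,
\begin{equation}\label{thin}
\eta=\tau,\qquad \frac{m(m-1)}{(2-m)(1+m)}<\tau^2<\mu^2 .
\end{equation}
By (i), the upper bound on $\tau$ holds for every wall when $m\le1$. By (ii), the lower bound is an effect of using one shell only. For $\tau<1$, it restricts a single shell to $m<(1+\sqrt5)/2$, whereas smooth walls reach every $m\in[1,2)$ with arbitrarily small $\tau$.

The flux bound $\eta<\mu$ implied by (\ref{thin}) is not universal either. For $m<1$, the true supremum is
\begin{equation}\label{sup}
\sup\eta=\sqrt{\artanh\mu^2}=\Big[\frac12\ln\Big(1+\frac{m^2}{2(1-m)}\Big)\Big]^{1/2}>\mu .
\end{equation}
It is approached by thick walls with a narrow bore and $Y\approx2Xy$, that is, with the enclosed flux proportional to the square of the circumference. This differs from the sharp compactness bound for spherical bodies, which is saturated by a thin shell \cite{An2}.

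The threshold $\varepsilon_0$ in (ii) cannot be independent of the geometry. For our two species, the Cauchy--Schwarz inequality gives
\[
\hat J^2\le\varepsilon^2\hat p_\varphi(\hat\rho-\hat p_r-\hat p_z-\hat p_\varphi)\le\tfrac12\varepsilon^2\Gamma^2 .
\]
If $m\le1$, then $c$ does not decrease and $\int\Gamma\,dx\le X_0$. Integrating $(e^{-c}Y)'=-\frac12e^{-c}\hat J$ over the wall, we find $Y_0\le\varepsilon X_0/(2\sqrt2)$. Hence $\varepsilon\ge4\sqrt2\,\tau/(1-\tau^2)$.

The conicity $C$ is not restricted. Multiplying all lengths and the 4-potential by $\kappa$, and $f_\pm$ by $\kappa^{-2}$, preserves the equations and the numbers $\varepsilon,\tau,m,\eta$. It multiplies $1/C$ by $\kappa^{m^2/(m^2-m+1)}$. Every Levi-Civita metric with $0<m<2$ is therefore the exterior of a smooth solenoid.

The criterion (\ref{main}) covers all bores. The finer description at fixed $\tau$ is complete for $\tau<1$. For $\tau\ge1$, statement (i) forces $m>1$, but we have not determined the full range of $m$ and $\eta$. We have also allowed the field to reverse between layers, and we have not studied stability.

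\section{The Weak-field Limit}
A Newtonian wall with mass $M(r)$ per unit length inside radius $r$ is in equilibrium if
\[
\frac{d}{dr}\Big(p_r+\frac{H^2}{8\pi}\Big)+\frac{p_r-p_\varphi}{r}=-\frac{2M\rho}{r}.
\]
Multiplying by $2\pi r^2$ and integrating gives the cylindrical form of the magnetic virial theorem \cite{CF},
\begin{equation}\label{vir}
M_1^2=\int\Big(p_r+p_\varphi+\frac{H^2}{4\pi}\Big)dS,
\end{equation}
where $M_1$ is the total mass per unit length and $dS=2\pi r\,dr$. For a thin shell, this is the balance equation of \cite{ZL}. The cross-section has area $\mathcal C^2/4\pi$, so $p_r+p_\varphi\ge0$ and the Cauchy--Schwarz inequality imply
\begin{equation}\label{newt}
|\Phi|/\mathcal C\le M_1 .
\end{equation}

In the relativistic case we put $dS=2\pi W^2dx$. Outside the wall, (\ref{ext}) gives $2(N-X)=m^2(N+Z)$ and $2Z=m(2-m)(N+Z)$. Integrating (\ref{eqs}) from the axis, we obtain the exact relations
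\begin{align*}
\frac{m^2}4\Big[1+4\int(p_r+p_z)\,dS\Big]&=\int\Big(p_r+p_\varphi+\frac{H^2}{4\pi}\Big)dS,\\
\frac{m(2-m)}4\Big[1+4\int(p_r+p_z)\,dS\Big]&=\int(\rho+p_z)\,dS .
\end{align*}
For $m\ll1$ and $p_i\ll\rho$, the second relation gives $m=2M_1$ to leading order, and the first reduces to (\ref{vir}). Likewise, (\ref{sup}) expands as
\[
\sup\eta=\mu+\frac{\mu^5}{6}+O(\mu^9),\qquad \mu=\frac m2+\frac{m^2}4+O(m^3),
\]
and its leading term is (\ref{newt}). The advantage of a thick wall over a single shell first appears at order $m^5$, so it has no Newtonian counterpart.

\end{document}
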